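\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\cz}{\check z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\numberwithin{equation}{section}

\begin{document}
\title[Exterior powers of the adjoint representation]
{Horn inequalities for exterior powers of the adjoint representation of $GL_N$}
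\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees in which an irreducible $GL_N$-module $V_\la$ occurs in $V_\mu\otimes\Lambda(\gl_N)$. Unless $V_\la$ and $V_\mu$ are both one dimensional, these degrees form an interval, and they are characterized by four coupled systems of Horn inequalities. For $\mu=0$ this is a graded version of a theorem of Berenstein and Zelevinsky. We also prove a counterpart for symmetric groups, which computes the shortest and the longest hook in a Kronecker product in deterministic polynomial time.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $\mathfrak g$ be a complex reductive Lie algebra. Kostant conjectured that an irreducible module $V_\la$ occurs in the exterior algebra $\Lambda(\mathfrak g)$ exactly when $\la\le 2\rho$, and Berenstein and Zelevinsky \cite{BZ} proved this in type $A$. The proof uses the fact that $\Lambda(\mathfrak g)$ is a direct sum of copies of $V_\rho\otimes V_\rho$, and so it loses the grading.

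The next problem is to find the degrees in which $V_\la$ occurs; see Question Q2 and the survey in \cite{DT}. Kostant \cite{Ko} bounded these degrees in terms of the Casimir eigenvalue. Closed formulas for the graded multiplicities are known for special highest weights, such as the first layer in type $A$ \cite{St}, the highest root \cite{Ba}, some weights close to $2\rho$ \cite{Re} and the small weights (see \cite{DT}). For an arbitrary highest weight we know of no criterion comparable to $\la\le2\rho$, even for $\gl_N$.

For $\gl_N$ the multiplicity in degree $d$ can be written as a sum
\begin{equation}\label{sum}
m_d(\la,\mu)=\sum_{|\alpha|=d}\ \sum_\beta c^\la_{\alpha\beta}\,c^\mu_{\alpha'\beta}
\end{equation}
of products of Littlewood--Richardson coefficients, where $\alpha'$ is the conjugate of $\alpha$. By the theorems of Klyachko \cite{Kl} and Knutson--Tao \cite{KT}, the non-vanishing of each factor is a convex condition. The difficulty is that conjugation is not linear, so the two conditions cannot be imposed on one set of variables.

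The sum \eqref{sum} is also the sum of the Kronecker coefficients of $\la$, $\mu$ and two consecutive hooks. Blasiak \cite{Bl} gave a positive rule for these coefficients. Ikenmeyer, Mulmuley and Walter \cite{IMW} proved that positivity of Kronecker coefficients is NP-hard in general, and conjectured that it is decidable in polynomial time when one shape is a hook.

\subsection{Main results}
In this paper we solve the problem of degrees for $\gl_N$, and more generally for $V_\mu\otimes\Lambda(\gl_N)$. We treat the rows and the columns of $\alpha$ and $\beta$ as independent real variables, and impose the Horn inequalities for each of $\la,\la',\mu,\mu'$. This defines a polytope $\cP(\la,\mu)$ with a linear function called the degree. Suppose that $V_\la$ and $V_\mu$ are not both one dimensional. After a twist by a power of the determinant, we show that
\begin{equation*}
V_\la\subset V_\mu\otimes\Lambda^d(\gl_N)\ \Longleftrightarrow\ \text{$\cP(\la,\mu)$ has a point of degree $d$}
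\end{equation*}
(Theorem \ref{saturation}). In particular, the trivial module is the only constituent of $\Lambda(\gl_N)$ whose degrees do not form an interval.

This follows from a criterion for the non-vanishing of \eqref{sum} for arbitrary partitions (Theorems \ref{integrality} and \ref{degrees}), which can be tested in deterministic polynomial time.

We do not separate the two Kronecker coefficients in \eqref{sum}, so the conjecture of \cite{IMW} is not settled here. For the same reason, for $\mathfrak{sl}_N$ we obtain the first and last degrees and show that any gaps for a non-trivial module are isolated, but we do not locate these gaps (Remark \ref{sl}).

The main tool is the exterior algebra $\Lambda(V\otimes W)$ with its commuting actions of $GL(V)$ and $GL(W)$. It gives the sum \eqref{sum}, and it also realizes the pairs $(\alpha,\beta)$ with $c^\la_{\alpha\beta}>0$ as bases of a matroid whose elements are boxes. Conjugation only relabels the boxes, so the cycle method of matroid intersection \cite[Chapter 41]{Sc} can be adapted to the corners of $\alpha$ and $\beta$. We control the short cycles by means of semistable filtered spaces and their Euler form, a technique familiar from the quiver approach to Horn's problem \cite{DW}.

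Section \ref{prelim} relates \eqref{sum} to exterior powers, and Section \ref{review} collects the facts on the Horn cone that we use. The main theorems are stated in Section \ref{statements}. We study exchanges of corners in Section \ref{corners} and finish the proofs in Section \ref{proofs}.

\section{Exterior powers and Littlewood--Richardson coefficients}\label{prelim}
\subsection{Diagrams}
We work over $\C$. A partition is regarded as a set of boxes $p=(i,j)$, where $i$ is the row and $j$ the column. We put $p^T=(j,i)$, $c(p)=j-i$ and $C(\la)=\sum_{p\in\la}c(p)$. Unless stated otherwise, $\la$ and $\mu$ are partitions of $n\ge1$.

A {\it $k$-diagram} is a tuple $s=(\alpha^1,\ldots,\alpha^k)$ of partitions, viewed as a set of boxes in $k$ disjoint copies of $\Z_{>0}^2$, called {\it grids}. Its {\it degree} is $|\alpha^1|$. We write $s'$ for the result of conjugating all components, and $s^\dagger$ for the result of conjugating only the first. We say that $s$ is {\it $\la$-admissible} if the product of the Schur functions of $\alpha^1,\ldots,\alpha^k$ contains that of $\la$. This holds if and only if $s'$ is $\la'$-admissible.

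We call $s$ a {\it solution} if $s$ is $\la$-admissible and $s^\dagger$ is $\mu$-admissible. Let $D(\la,\mu)$ be the set of degrees of solutions with $k=2$. Thus $d\in D(\la,\mu)$ if and only if $m_d(\la,\mu)>0$.

\subsection{The exterior algebra of $\gl_N$}
Skew Howe duality \cite{Ho} is the decomposition
\begin{equation}\label{howe}
\Lambda^d(V\otimes W)=\bigoplus_{|\alpha|=d}S_\alpha V\otimes S_{\alpha'}W.
\end{equation}
Given bases $v_i$ and $w_j$, the wedge product of the $v_i\otimes w_j$ with $(i,j)\in\alpha$ is a highest weight vector of the summand indexed by $\alpha$.

The module $V_\mu\otimes\Lambda(\gl_N)$ is the restriction of a Kac module over $\gl(N|N)$ to the diagonal $\gl_N$. A large determinant twist makes such a Kac module polynomial; see \cite[Theorem 6.20]{BR} and \cite[Section 6.2]{Kw}. We need this device in the following form.

\begin{lem}\label{twist}
Suppose that $\la$ and $\mu$ have exactly $N$ parts, all at least $N$. Then the multiplicity of $V_\la$ in $V_\mu\otimes\Lambda^d(\gl_N)$ is $m_d(\la,\mu)$.
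\end{lem}
\pf By \eqref{howe} the multiplicity is $\sum_\alpha\dim\Hom(V_\la\otimes V_\alpha^*,V_\mu\otimes V_{\alpha'}^*)$, where $\alpha\subset(N^N)$ has size $d$. This equals $\sum c^\la_{\alpha\beta}c^\mu_{\alpha'\beta}$ with $\beta$ running over the dominant weights of $GL_N$. In a non-zero term $\beta_N\ge\la_N-\alpha_1\ge0$, so $\beta$ is a partition. Conversely, in a non-zero term of \eqref{sum} the partitions $\alpha,\alpha',\beta$ have at most $N$ parts. \qed

\subsection{The Koszul complex}
Let $S^\la$ be the irreducible $S_n$-module indexed by $\la$, and put
\[
\cM=\bigl(S^\la\otimes S^\mu\otimes\Lambda(\C^n)\bigr)^{S_n}.
\]
Write $v\in\cM$ as $\sum_I v_I\otimes\theta_I$, where $\theta_I$ $(I\subset\{1,\ldots,n\})$ is the monomial basis of $\Lambda(\C^n)$. Let $\cM(\alpha,\beta)$ consist of the $v$ of degree $|\alpha|$ such that each $v_I$ has type $S^\alpha\boxtimes S^\beta$ for the action of $S_I\times S_{I^c}$ on the factor $S^\la$. By Frobenius reciprocity,
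\[
\cM=\bigoplus_{\alpha,\beta}\cM(\alpha,\beta),\qquad \dim\cM(\alpha,\beta)=c^\la_{\alpha\beta}c^\mu_{\alpha'\beta}.
\]
Let $g_d(\la,\mu)$ be the multiplicity of $S^{(n-d,1^d)}$ in $S^\la\otimes S^\mu$, with $g_{-1}=g_n=0$. Decomposing $\Lambda^d(\C^n)$ into hooks gives
\begin{equation}\label{hooks}
m_d(\la,\mu)=g_{d-1}(\la,\mu)+g_d(\la,\mu).
\end{equation}

Let $\theta_i$ and $\iota_i$ be exterior multiplication and contraction by the $i$th basis vector. The operators $\partial=\sum_i\theta_i$ and $\partial^*=\sum_i\iota_i$ act on $\cM$, and their anticommutator is $\{\partial,\partial^*\}=n$. Since $(\partial^*v)_J=\sum_{i\notin J}\pm v_{J\cup\{i\}}$, the branching rule gives
\begin{equation}\label{branch}
\partial^*\cM(\alpha,\beta)\subset\bigoplus_{a,b}\cM(\alpha-a,\beta+b),
\end{equation}
where $a$ runs over the removable boxes of $\alpha$ and $b$ over the addable boxes of $\beta$. Let $K_1$ and $K_2$ act on $\cM(\alpha,\beta)$ by the scalars $C(\alpha)$ and $C(\beta)$.

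\begin{lem}\label{casimir}
On $\cM$ we have
\[
\{[K_1,\partial],\partial^*\}=C(\la)-C(\mu),\qquad \{[K_2,\partial],\partial^*\}=-C(\la)-C(\mu).
\]
\end{lem}
\pf Let $t_{ij}$ be the transposition $(i\,j)$ acting on $S^\la$, and put $n_i=\theta_i\iota_i$. The sum of all transpositions acts on $S^\alpha$ by $C(\alpha)$. Hence
\[
K_1=\sum_{i<j}n_in_jt_{ij},\qquad K_2=\sum_{i<j}(1-n_i)(1-n_j)t_{ij}.
\]
It follows that $[K_1,\partial]=\sum_{i\ne j}\theta_in_jt_{ij}$ and
\[
\{[K_1,\partial],\partial^*\}=\sum_{i<j}t_{ij}(\theta_i-\theta_j)(\iota_i-\iota_j).
\]
Now $(i\,j)$ acts on $\Lambda(\C^n)$ as $1-(\theta_i-\theta_j)(\iota_i-\iota_j)$. On invariants, the product of this operator with $t_{ij}$ is the action of $(i\,j)$ on $S^\mu$. This gives the first identity. The second follows from $[K_2,\partial]=[K_1,\partial]-\sum_{i\ne j}\theta_it_{ij}$. \qed

\section{Review on the Horn cone}\label{review}
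\subsection{Horn inequalities}
Let $\cH_k$ be the set of tuples $(z^1,\ldots,z^k;\nu)$ of weakly decreasing vectors in $\R^n$ which are the spectra of Hermitian matrices $A_1,\ldots,A_k$ and $A_1+\cdots+A_k$. We use the following results of \cite{Kl,KT}; see also \cite{Fu}.
\begin{itemize}
\item[(H1)] $\cH_k$ is a convex cone. Among tuples of weakly decreasing vectors, it is defined by the trace equality and finitely many {\it Horn inequalities} of the form $\sum_t\sum_{i\in I_t}z^t_i-\sum_{i\in J}\nu_i\ge0$.
\item[(H2)] If $s=(\alpha^1,\ldots,\alpha^k)$ and $\nu$ consist of partitions with at most $n$ parts, of any size, then $s$ is $\nu$-admissible if and only if $(s;\nu)\in\cH_k$.
\item[(H3)] $\cH_2$ is a linear image of the cone of hives, which has $O(n^2)$ variables and $O(n^2)$ inequalities with coefficients $0,\pm1$.
\end{itemize}

\subsection{Filtered spaces}
A {\it filtered space} is a finite dimensional vector space $M$ with three decreasing filtrations indexed by $\R$. Its {\it dimension vector} is $\gamma=(r;m_{\sigma,w})$, where $r=\dim M$ and $m_{\sigma,w}$ is the dimension of the graded piece of weight $w$ in the $\sigma$th filtration. Dimension vectors are {\it balanced}, meaning that $\sum_wm_{\sigma,w}=r$ for each $\sigma$. We put $\deg M=\sum w\,m_{\sigma,w}$. We call $M$ {\it semistable} if $\deg M=0$ and every subspace, with the induced filtrations, has degree at most $0$.
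\begin{itemize}
\item[(F1)] We have $(z^1,z^2;\nu)\in\cH_2$ if and only if there is a semistable space whose three filtrations have the weights $z^1$, $z^2$ and $-\nu$. In that case three generic complete flags, equipped with these weights, give such a space \cite{Kl,Fu}.
\item[(F2)] Semistable spaces form an abelian category of finite length. The subobjects are the subspaces of degree $0$, and dimension vectors are additive \cite{FW}.
\end{itemize}

An extension of filtered spaces splits for each filtration separately. Hence $\Hom(M,M')$ and $\Ext^1(M,M')$ are the kernel and cokernel of
\[
\Hom_\C(M,M')\longrightarrow\bigoplus_\sigma\Hom_\C(M,M')/\Hom_\sigma(M,M'),
\]
where $\Hom_\sigma$ denotes the maps preserving the $\sigma$th filtration. So $\Ext^1(M,-)$ preserves surjections, and $\dim\Hom-\dim\Ext^1$ is the bilinear form
\begin{equation}\label{euler}
\chi(\gamma,\gamma')=rr'-\sum_\sigma\sum_{w>w'}m_{\sigma,w}m'_{\sigma,w'}.
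\end{equation}
We also use the Lorentzian form $(\gamma,\gamma')=\sum m_{\sigma,w}m'_{\sigma,w}-rr'$. On balanced vectors it equals $\chi(\gamma,\gamma')+\chi(\gamma',\gamma)$. Thus for non-isomorphic simple objects $A$ and $B$ we have
\begin{equation}\label{simple}
(A,A)\le2,\qquad (A,B)=-\dim\Ext^1(A,B)-\dim\Ext^1(B,A).
\end{equation}
For an index $u=(\sigma,w)$, let $e_u$ be the corresponding coordinate vector. It has $r=0$.

\section{Degrees of occurrence}\label{statements}
\subsection{The polytope $\cP(\la,\mu)$}
\begin{df}{\rm
Let $\cP_k(\la,\mu)$ be the set of pairs $z=(z^1,\ldots,z^k)$, $\cz=(\cz^1,\ldots,\cz^k)$ of tuples of non-negative vectors such that $\cH_k$ contains
\begin{equation}\label{four}
\begin{aligned}
&(z^1,z^2,\ldots,z^k;\la),&\qquad&(\cz^1,\cz^2,\ldots,\cz^k;\la'),\\
&(\cz^1,z^2,\ldots,z^k;\mu),&&(z^1,\cz^2,\ldots,\cz^k;\mu').
\end{aligned}
\end{equation}
The {\it degree} of $(z,\cz)$ is $\sum_iz^1_i=\sum_i\cz^1_i$. We put $\cP(\la,\mu)=\cP_2(\la,\mu)$.}
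\end{df}

This is a rational polytope, and a solution $s$ gives the point $(s,s')$. For $0\le i,j\le n$, let $\cP^{i,j}(\la,\mu)$ be the part of $\cP(\la,\mu)$ where
\[
z^1_i\ge j\ge z^1_{i+1},\qquad \cz^1_j\ge i\ge\cz^1_{j+1}.
\]
Inequalities with subscript $0$ or $n+1$ are omitted. For a solution $(\alpha,\beta)$, these conditions say that the boundary of $\alpha$ passes through the lattice point $(i,j)$.

\subsection{Main results}
\begin{thm}[\textsc{Integrality}]\label{integrality}
Let $\mathcal Q$ be $\cP(\la,\mu)$ or one of the $\cP^{i,j}(\la,\mu)$. If $\mathcal Q$ is not empty, then the minimum and the maximum of the degree on $\mathcal Q$ are attained at solutions.
\end{thm}

\begin{thm}[\textsc{Degrees}]\label{degrees}
Let $d\in\Z$ and $c=\lfloor(C(\la)-C(\mu))/n\rfloor+1$.
\begin{itemize}
\item[(1)] We have $d\in D(\la,\mu)$ if and only if some $\cP^{i,j}(\la,\mu)$ with $j-i=c$ has a point of degree $d$.
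\item[(2)] Suppose that at least one of $C(\la)\pm C(\mu)$ is not divisible by $n$. Then $d\in D(\la,\mu)$ if and only if $\cP(\la,\mu)$ has a point of degree $d$.
\end{itemize}
\end{thm}

These two theorems are proved in Section \ref{proofs}. Now let $\la$ and $\mu$ be dominant weights of $GL_N$ with the same sum of entries. Adding $(L^N)$ to both does not change the multiplicity of $V_\la$ in $V_\mu\otimes\Lambda^d(\gl_N)$, so we may assume that $\la_N,\mu_N\ge N$.

\begin{thm}[\textsc{Saturation}]\label{saturation}
With this normalization, suppose that $V_\la$ and $V_\mu$ are not both one dimensional. Then $V_\la$ occurs in $V_\mu\otimes\Lambda^d(\gl_N)$ if and only if $\cP(\la,\mu)$ has a point of degree $d$. In particular, the set of such $d$ is empty or an interval $\{d_0,d_0+1,\ldots,N^2-d_0\}$.
\end{thm}
\pf By Lemma \ref{twist}, the set in question is $D(\la,\mu)$. It is symmetric because $\Lambda^d(\gl_N)\cong\Lambda^{N^2-d}(\gl_N)$. By Theorem \ref{integrality} it suffices to show that it is an interval, and for this we may twist further. Put $x_i=\la_i-n/N$ and
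\[
\kappa(\la)=\sum_ix_i^2+\sum_{i<j}(x_i-x_j).
\]
This non-negative number is unchanged by twisting, and it vanishes only when $\dim V_\la=1$. From $2C(\la)=\sum_i\la_i(\la_i+1-2i)$ we get
\[
\frac{C(\la)+C(\mu)}{n}=\frac nN-N+\frac{\kappa(\la)+\kappa(\mu)}{2n}.
\]
After a large twist, the last term lies strictly between $0$ and $1/N$. Then the left side is not an integer, and Theorem \ref{degrees} (2) applies. \qed

\begin{cor}\label{algorithm}
The following can be computed by a deterministic algorithm.
\begin{itemize}
\item[(1)] The degrees in which $V_\la$ occurs in $\Lambda(\gl_N)$, in time polynomial in $N$.
\item[(2)] The degrees in which $S^\mu$ occurs in $S^\la\otimes\Lambda(\C^n)$, in time polynomial in $n$.
\item[(3)] The least and greatest $d$ with $g_d(\la,\mu)>0$, if there is one, in time polynomial in $n$.
\end{itemize}
\end{cor}
\pf By Theorem \ref{degrees} (1) and (H3), the set $D(\la,\mu)$ is determined by $O(n)$ linear programs of polynomial size. This gives (2). By \eqref{hooks}, the numbers in (3) are $\min D(\la,\mu)$ and $\max D(\la,\mu)-1$. In (1) only weights with all $|\la_i|<N$ can occur, and a twist by $((2N)^N)$ gives $n=2N^2$. \qed

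\begin{ex}{\rm
(1) Let $\la=\mu=(2,2)$. Then \eqref{four} forces $z^1=\cz^1$, and the degree takes all values in $[0,4]$. Here $c=1$. The degrees on $\cP^{0,1}$ and $\cP^{1,2}$ fill $[0,1]$ and $[3,4]$, and the other $\cP^{i,i+1}$ are empty. This agrees with the Poincar\'e polynomial $(1+q)(1+q^3)$ of the invariants in $\Lambda(\gl_2)$. So the exception in Theorem \ref{saturation} is necessary.

(2) Let $\nu=(m^k,0,\ldots,0,(-m)^k)$ with $k,m\ge1$ and $N\ge k+\max(k,m)$. Take $\mu=(L^N)$ and $\la=\mu+\nu$ with $L$ large. The conditions for $\mu$ and $\mu'$ give $z^2_{N+1-k}=L-\cz^1_k$ and $\cz^2_{L+1}=0$. Weyl's inequalities for $\la$ and $\la'$ then give $\cz^1_k\ge m$ and $\cz^1_m\ge k$. So the degree is at least
\[
d_0=2km-\min(k,m)^2.
\]
This value is attained when $\alpha$ is the union of the rectangles $(m^k)$ and $(k^m)$, and $\beta$ is the complement of $\alpha'$ in $\mu$. Hence $V_\nu$ occurs in $\Lambda^d(\gl_N)$ exactly for $d_0\le d\le N^2-d_0$.}
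\end{ex}

\begin{rem}\label{sl}{\rm
We have $\Lambda^d(\gl_N)=\Lambda^d(\mathfrak{sl}_N)\oplus\Lambda^{d-1}(\mathfrak{sl}_N)$. So a non-trivial constituent of $\Lambda(\mathfrak{sl}_N)$ occurs first in degree $d_0$ and last in degree $N^2-1-d_0$, and in between it never misses two consecutive degrees. Isolated gaps do exist. For example, $S^3(\C^3)$ occurs in $\Lambda(\mathfrak{sl}_3)$ in degrees $2,3,5,6$ \cite{St}.}
\end{rem}

\section{Combinatorics of corners}\label{corners}
\subsection{A matroid on boxes}
The next lemma is a form of the tangent space criterion for Schubert intersections (cf. \cite{Be}).

\begin{lem}\label{matroid}
One can attach a vector in $\C^n$ to each box of the $k$ grids so that the following hold.
\begin{itemize}
\item[(1)] The family of bases is stable under permutations of the rows, and of the columns, of each grid.
\item[(2)] A $k$-diagram with $n$ boxes is a basis if and only if it is $\la$-admissible.
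\end{itemize}
\end{lem}
\pf Let $V=W=\C^n$, and let $T\subset V^*\otimes W^*$ be spanned by the $v_i^*\otimes w_j^*$ with $(i,j)\in\la$. Choose $f^t_i\in V$ and $g^t_j\in W$ with algebraically independent coordinates. To the box $(i,j)$ of the $t$th grid attach the image of $f^t_i\otimes g^t_j$ in $T^*\cong\C^n$. Then (1) is clear.

The determinant of $s=(\alpha^1,\ldots,\alpha^k)$ is the pairing of $\Lambda^nT$ with $\xi_1\wedge\cdots\wedge\xi_k$, where $\xi_t=\bigwedge_{(i,j)\in\alpha^t}f^t_i\otimes g^t_j$. As the $f^t_i$ and $g^t_j$ vary, $\xi_t$ spans the summand of \eqref{howe} indexed by $\alpha^t$. So $s$ is a basis if and only if the product of these $k$ summands contains the summand indexed by $\la$.

Let $Y\subset S_n$ be the Young subgroup with block sizes $|\alpha^t|$. By Schur--Weyl duality, the multiplicity space of $S_\la V\otimes S_{\la'}W$ in $\bigotimes_t\Lambda^{|\alpha^t|}(V\otimes W)$ is $\operatorname{End}_Y(S^\la)$, and exterior multiplication induces the trace on it. The given summands correspond to the endomorphisms of the isotypic component of type $\boxtimes_tS^{\alpha^t}$. The trace is non-zero on these exactly when that component is non-zero. \qed\vskip 2mm

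Let $s$ be $\la$-admissible. Expanding the vectors of the boxes $b\notin s$ in the basis $s$ gives a matrix $X=(X_{ab})_{a\in s,\,b\notin s}$. For $|A|=|B|$, the set $s-A+B$ is a basis if and only if the minor of $X$ with rows $A$ and columns $B$ is non-zero.

By a {\it corner} of $s$ we mean a removable or addable box whose two coordinates are at most $n$. A removable corner $a$ and an addable corner $b$ are {\it adjacent} if they share an edge. If they are not adjacent, then $s-a+b$ is a $k$-diagram. If they are adjacent, then $s-a+b$ is obtained from $s$ by swapping two rows or two columns, and so $X_{ab}\ne0$. Any other corner in those two rows or columns is adjacent to $a$ or to $b$.

\subsection{Exchanges}
Call $(a,b)$ {\it row feasible} if every Horn inequality which is an equality at $(s;\la)$ and involves the row of $a$ also involves the row of $b$. Define {\it column feasible} in the same way using $(s';\la')$. A pair with both properties is a {\it $\la$-exchange}.

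\begin{lem}\label{exchange}
Let $a,a'$ be removable corners and $b,b'$ addable corners of $s$.
\begin{itemize}
\item[(1)] If $a,b$ are not adjacent, then row feasibility and column feasibility of $(a,b)$ are each equivalent to $X_{ab}\ne0$.
\item[(2)] If $a,b$ are adjacent and $(a',b)$, $(a,b')$ are $\la$-exchanges, then either $a',b'$ are adjacent or $(a',b')$ is a $\la$-exchange. In both cases $X_{a'b'}\neq0$.
\end{itemize}
\end{lem}
\pf The left side of a Horn inequality is an integer at $s$, and it drops by at most $1$ in passing to $s-a+b$. So (1) follows from (H1), (H2) and Lemma \ref{matroid}. In (2), if $a$ and $b$ share a row, then $(a',b')$ is row feasible. If they share a column, then $(a',b')$ is column feasible. Now apply (1). \qed\vskip 2mm

Let $z$ be a non-negative rational point with $(z;\la)\in\cH_k$. For a removable corner $a$ or an addable corner $b$ in column $j$ of the $t$th grid, put
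\[
\rho_z(a)=\sum_{i:\ \alpha^t_i=j}(\alpha^t_i-z^t_i)_+,\qquad
\rho_z(b)=\sum_{i:\ \alpha^t_i=j-1}(z^t_i-\alpha^t_i)_+.
\]
We say that the rows in these sums {\it belong} to $a$ and to $b$. Note that $a$ lies in the last row belonging to it, and $b$ in the first.

\begin{prop}\label{transport}
There is a function $f\ge0$ on the $\la$-exchanges such that $\sum_bf(a,b)=\rho_z(a)$ and $\sum_af(a,b)=\rho_z(b)$ for all $a$ and $b$.
\end{prop}
\pf Choose $h\in\Z_{>0}$ with $hz$ integral, and let $m\ge 2hn$. Multiplying row lengths, we form the $k$-diagrams $ms$ and $u=(m-h)s+hz$. By (H1) and (H2), both are $m\la$-admissible, so both are bases in Lemma \ref{matroid} for $m\la$. A non-zero term of the corresponding minor gives a bijection $p\mapsto p'$ from $ms\setminus u$ to $u\setminus ms$ such that each $ms-p+p'$ is a basis.

Fix $p$. Let $a$ be the removable corner of $s$ to which the row of $p$ belongs, and $b$ the addable corner to which the row of $p'$ belongs. Let $\hat a$ be the last box of $ms$ in the row of $a$, and $\hat b$ the first box outside $ms$ in the row of $b$.

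The row lengths of $u$ and $ms$ differ by at most $m$. Hence the columns of $ms$ through $p$ and $\hat a$ have equal length, and so do those through $p'$ and $\hat b$. The same is true of the rows. The boxes $p$ and $p'$ share no row or column, because $u$ and $ms$ are diagrams. If their rows lie in one grid and have equal length, then $\hat a$ and $\hat b$ lie in the last and the first of the rows of that length, which are distinct. The same applies to columns.

So there are row and column permutations which fix $ms$ and take $p,p'$ to $\hat a,\hat b$. Therefore $ms-\hat a+\hat b$ is an $m\la$-admissible diagram. It follows that $(a,b)$ is row feasible, with $a$ and $b$ in different rows. If they are adjacent, then they share a column, so $(a,b)$ is column feasible. Otherwise it is column feasible by Lemma \ref{exchange} (1).

Finally, let $f(a,b)$ be the number of boxes $p$ which give $(a,b)$, divided by $h$. \qed

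\subsection{Two independent exchanges}
For the rest of this section $k=2$.

\begin{lem}\label{cone}
Let $\gamma,\gamma'$ be dimension vectors with $(\gamma,\gamma)\le2$, $(\gamma',\gamma')\le2$ and $(\gamma,\gamma')\ge0$. Suppose that $\gamma$ is non-zero at two indices $u,v$ where $\gamma'$ vanishes, and that $\gamma'$ is non-zero at two indices $u',v'$ where $\gamma$ vanishes. Then
\[
\gamma-e_u-e_v=\gamma'-e_{u'}-e_{v'},
\]
this vector is isotropic, and $(\gamma,\gamma)=2$.
\end{lem}
\pf Let $x,x'$ be the vectors of multiplicities of $\gamma,\gamma'$ with the four indices deleted. In the Euclidean norm we have $|x|^2\le r^2+2-m_u^2-m_v^2\le r^2$, and likewise $|x'|\le r'$. On the other hand $x\cdot x'\ge rr'$. By the Cauchy--Schwarz inequality, all of these are equalities. So the four deleted multiplicities are $1$, and $x/r=x'/r'$. Summing coordinates gives $(3r-2)/r=(3r'-2)/r'$, whence $r=r'$. \qed

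\begin{prop}\label{two}
Let $a_1,a_2$ be removable corners and $b_1,b_2$ addable corners of $s$, with no $a_i$ adjacent to any $b_j$. Suppose that $s-a_i+b_j$ is $\la$-admissible if and only if $i=j$. Then
\begin{itemize}
\item[(1)] the sets $\{a_1,b_1\}$ and $\{a_2,b_2\}$ have equally many boxes in each grid,
\item[(2)] $a_1+b_1=a_2+b_2$ in $\Z^2$.
\end{itemize}
\end{prop}
\pf The four corners lie in distinct rows. Write $[p]$ for the unit vector of the row of a box $p$. Choose $\epsilon_1,\epsilon_2\in(0,1/2)$ with $1,\epsilon_1,\epsilon_2$ linearly independent over $\mathbb Q$, and put
\[
z=s+\epsilon_1([b_1]-[a_1])+\epsilon_2([b_2]-[a_2]).
\]
Then $(z;\la)\in\cH_2$ by convexity.

Take a Horn inequality violated by $s-a_1+b_2$. It is an equality at $s$, and it involves the row of $a_1$ but not that of $b_2$. As $(a_1,b_1)$ and $(a_2,b_2)$ are exchanges, it involves the row of $b_1$ but not that of $a_2$. So it is an equality at $z$. The same argument applies with $1$ and $2$ interchanged. Therefore
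\begin{equation}\label{blocked}
\bigl(z+\delta([b_2]-[b_1]);\la\bigr)\notin\cH_2\qquad\text{for all $\delta\ne0$}.
\end{equation}

Let $M$ be a semistable space with the weights $(z;\la)$ as in (F1). The four non-integral weights have multiplicity one. Let $A_i$ be the composition factor containing the weight from the row of $a_i$. Since $\deg A_i=0$, it also contains the weight from the row of $b_i$.

If $A_1=A_2$, then all its proper non-zero subspaces have negative degree. So it stays semistable when we lower the weight of $b_1$ and raise that of $b_2$ by a small $\delta>0$. Adding the other composition factors as direct summands contradicts \eqref{blocked}. Thus $A_1\ne A_2$.

A non-split extension with subobject $A_1$ and quotient $A_2$ has $A_1$ as its only proper non-zero subspace of degree $0$. The same change of weights keeps it semistable, which again contradicts \eqref{blocked}. By symmetry both $\Ext^1$ groups vanish, and $(A_1,A_2)=0$.

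By \eqref{simple}, Lemma \ref{cone} applies to $A_1$ and $A_2$. Since both vectors are balanced, we get (1). Since both have degree $0$, we get the equality of column coordinates in (2). The same argument for $(s';\la')$ gives the equality of row coordinates. \qed

\subsection{A forbidden configuration}
\begin{prop}\label{three}
There are no removable corners $a_1,a_2,a_3$ in one grid and addable corners $b_1,b_2,b_3$ in the other such that $s-a_i+b_j$ is $\la$-admissible if and only if $i\ne j$.
\end{prop}
\pf Suppose that such corners exist. Let $M$ be the semistable space with the weights $(s;\la)$ given by generic complete flags. Let $u_i$ and $v_i$ be the indices $(\sigma,w)$ of the rows of $a_i$ and $b_i$. By Proposition \ref{two}, $a_i-b_i$ does not depend on $i$. So we may assume that the weights of $u_i$ and of $v_i$ both increase strictly with $i$.

Form a directed graph on the isomorphism classes of composition factors of $M$, with an arrow $A\to B$ when $A\not\cong B$ and $\Ext^1(B,A)\ne0$. By a {\it path from $u_i$ to $v_j$} we mean a directed path with distinct vertices, possibly only one, from a factor containing $u_i$ to a factor containing $v_j$.

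\textsc{Step 1}. We show that such a path exists if and only if $s-a_i+b_j$ is $\la$-admissible, that is, if and only if $i\neq j$.

Suppose that there is no path. Let $\mathcal U$ be the set of factors from which a factor containing $v_j$ can be reached. Then $\Ext^1(B,A)=0$ for $B\in\mathcal U$ and $A\notin\mathcal U$. Reordering a composition series gives a subobject made up of all the composition factors in $\mathcal U$. It contains $v_j$ with full multiplicity and does not contain $u_i$. So it has degree $1$ for the weights $s-a_i+b_j$. As the flags are generic, $s-a_i+b_j$ is not admissible, by (F1).

Conversely, let $A_1\to\cdots\to A_p$ be a path. Since $\Ext^1(B,-)$ preserves surjections, there is a uniserial object $E$ with factors $A_1,\ldots,A_p$ from socle to top. In its graded piece $u_i$, choose a hyperplane which does not contain the graded piece of $A_1$, and lower the weight of the quotient line by $1$. In its graded piece $v_j$, choose a line outside the graded piece of the radical, and raise its weight by $1$.

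After this change $E$ has degree $0$, and its former proper non-zero subobjects have degree $-1$. Every other non-zero subspace had degree at most $-1$ and gains at most $1$. So the new space is semistable. Adding the remaining factors of $M$ shows that $s-a_i+b_j$ is admissible.

\textsc{Step 2}. For a factor $A$, let its {\it type} $T(A)$ be the set of $i$ such that $A$ can be reached from a factor containing $u_i$. Then
\begin{equation}\label{type}
\chi(B,A)\ne0\ \Longrightarrow\ T(A)\subset T(B).
\end{equation}
If $i\notin T(A)$, then $A$ does not contain $u_i$. If $i\in T(A)$, then $A$ does not contain $v_i$, by Step 1.

For $i\ne j$ choose a path from $u_i$ to $v_j$, and let $\gamma_{ij}$ be the sum of its dimension vectors. Its factors have type $\{i\}$ or $\{i,l\}$, where $l$ is the third index. By \eqref{simple} we have $(\gamma_{ij},\gamma_{ij})\le2$, and by \eqref{type} we have $(\gamma_{ij},\gamma_{ji})=0$. Put $d_i=e_{u_i}-e_{v_i}$. Lemma \ref{cone} gives
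\begin{equation}\label{difference}
\gamma_{ij}-\gamma_{ji}=d_i-d_j,\qquad \chi(\gamma_{ij},\gamma_{ij})=1.
\end{equation}
It also shows that $\nu_{ij}=\gamma_{ji}-e_{u_j}-e_{v_i}$ is isotropic. Note that $\nu_{ij}$ is not balanced.

\textsc{Step 3}. By \eqref{difference},
\[
\gamma_{12}+\gamma_{23}+\gamma_{31}-\gamma_{21}-\gamma_{32}-\gamma_{13}=0.
\]
Group the factors in this sum by type, and write it as $\sum_T\delta_T=0$ with $|T|\in\{1,2\}$. Apply $\chi(\delta_T,-)$ if $|T|=1$, and $\chi(-,\delta_T)$ if $|T|=2$. By \eqref{type} we get $\chi(\delta_T,\delta_T)=0$. So the balanced vector $\delta_T$ is isotropic.

Choose $i\in T$ and $j\notin T$. Then $\delta_T$ vanishes at $u_j$ and $v_i$, and it is orthogonal to $\gamma_{ji}$ by \eqref{type}. Hence it is orthogonal to $\nu_{ij}$. Orthogonal isotropic vectors of a Lorentzian form are proportional. Since $\nu_{ij}$ is not balanced, we conclude that $\delta_T=0$.

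Each $\delta_T$ is the difference of the parts of type $T$ of two paths. So we can write $\gamma_{ij}=p_i+q_j$, where the part $p_i$ of type $\{i\}$ depends only on $i$, and the part $q_j$ of type $\{1,2,3\}\setminus\{j\}$ depends only on $j$.

\textsc{Step 4}. Put $w_i=p_i-q_i$. For $i\ne j$, \eqref{type} and \eqref{difference} give
\[
\chi(w_j,w_i)=-\chi(q_j,p_i)=\chi(p_i,p_i)+\chi(q_j,q_j)-1.
\]
Let $\omega(x,y)=\chi(x,y)-\chi(y,x)$. It follows that
\[
\omega(w_1-w_3,w_2-w_3)=\omega(w_1,w_2)+\omega(w_2,w_3)+\omega(w_3,w_1)=0.
\]
But $w_i-w_j=d_i-d_j$, and \eqref{euler} gives $\omega(d_i,d_j)=2$ for $i<j$. So the left side equals $2+2-2=2$, a contradiction. \qed

\section{Proofs of the main theorems}\label{proofs}
\subsection{}
Let $s$ be a solution with $k$ components. Lemma \ref{matroid} for $\mu$, with the first grid transposed, gives a second family of vectors for which $s$ is a basis. Let $Y$ be the matrix analogous to $X$. The {\it $\mu$-exchanges} of $s$ are those of $s^\dagger$, transposed back. Let $G(s)$ be the directed graph on the corners of $s$ which has an arc $a\to b$ for each $\la$-exchange $(a,b)$ and an arc $b\to a$ for each $\mu$-exchange $(a,b)$.

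For a directed cycle $\Gamma$ in $G(s)$, let $s_\Gamma$ be obtained from $s$ by deleting the removable corners on $\Gamma$ and inserting the addable ones. The $\la$-arcs of $\Gamma$ form a perfect matching of its vertices, and so do its $\mu$-arcs.

\begin{lem}\label{cycle}
Suppose that $\Gamma$ contains no adjacent pair, and that its vertices have only one perfect matching by $\la$-arcs and only one by $\mu$-arcs. Then $s_\Gamma$ is a solution.
\end{lem}
\pf The set $s_\Gamma$ is a diagram. By Lemma \ref{exchange} (1), the relevant minors of $X$ and $Y$ each have exactly one non-zero term. \qed\vskip 2mm

Let $(z,\cz)\in\cP_k(\la,\mu)$ be rational. Define $\rho_z$ from the rows of $s$ as before, and $\rho_{\cz}$ in the same way from its columns. Put $\rho=\rho_z+\rho_{\cz}$.

\begin{lem}\label{circulation}
The function $\rho$ is a non-negative combination of the indicator functions of directed cycles in $G(s)$.
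\end{lem}
\pf Apply Proposition \ref{transport} to the four tuples \eqref{four}, at the diagrams $s$, $s'$, $s^\dagger$ and $(s^\dagger)'$. The sum of the first two functions is supported on $\la$-exchanges and has marginals $\rho$. The third has marginals $\rho_{\cz}$ on the first grid and $\rho_z$ on the others, and the fourth has these reversed. So their sum is supported on $\mu$-exchanges and also has marginals $\rho$. Together they form a circulation on $G(s)$ whose flow through each vertex is $\rho$. Decompose it into cycles. \qed

\subsection{}
\textsc{Proof of Theorem \ref{integrality}}.
Let $(z,\cz)\in\mathcal Q$ be a rational point of degree $d$, and let $\eta=\pm1$. We must find a solution $(\alpha,\beta)$ in $\mathcal Q$ with $\eta|\alpha|\le\eta d$.

Take $k=n+2$, and extend $(z,\cz)$ by zero vectors to a point of $\cP_k(\la,\mu)$. Solutions with $k$ components exist, for example $(\emptyset,\emptyset,(1),\ldots,(1))$. Let $F$ be the union of all grids but the first two, and let $R=\emptyset$. If $\mathcal Q=\cP^{i,j}(\la,\mu)$, add to $R$ the boxes $(i',j')$ of the first grid with $i'\le i$ and $j'\le j$, and add to $F$ those with $i'>i$ and $j'>j$. Give each box the cost
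\[
w=(n+1)(\mathbf 1_F-\mathbf 1_R)+\eta\,\mathbf 1_{\text{first grid}}.
\]
Then $w$ weakly increases along rows and columns. Let $s$ be a solution with $k$ components of least total cost $w(s)$, and put $W=-(n+1)|R|+\eta d$. It suffices to show that $w(s)\le W$. Indeed, this inequality reads
\[
(n+1)\bigl(|R\setminus s|+|F\cap s|\bigr)+\eta|\alpha^1|\le\eta d,
\]
which forces $s$ to contain $R$ and to avoid $F$.

Suppose that $w(s)>W$. Give a removable corner $a$ the length $\ell(a)=-w(a)$, and an addable corner $b$ the length $\ell(b)=w(b)$. The length of a path or cycle is the sum over its vertices.

Regard $z$ as a region whose rows have real lengths. It contains $R$ and avoids $F$, so the integral of $w$ over it is $W$. The area counted by $\rho_z(b)$ lies weakly southeast of $b$, and the area counted by $\rho_z(a)$ lies weakly northwest of $a$. By the monotonicity of $w$,
\[
\sum_v\rho_z(v)\ell(v)\le W-w(s)<0.
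\]
The same holds for $\cz$. By Lemma \ref{circulation}, there is a cycle of negative length on the support of $\rho$. Choose such a cycle $\Gamma$ with the fewest vertices. We verify the hypotheses of Lemma \ref{cycle}.

We have $\rho(a)=0$ for a removable corner $a\in R$, and $\rho(b)=0$ for an addable corner $b\in F$. So an adjacent pair $a,b$ in the support of $\rho$ lies outside $R\cup F$, and $\ell(a)+\ell(b)=0$. If $\Gamma$ contains an adjacent pair, then one of the two subpaths joining the pair has negative length. Take a negative subpath $v_0\to\cdots\to v_m$ with adjacent ends and with $m$ minimal. Then $m$ is odd and $m\ge3$. The subpath $v_1\to\cdots\to v_{m-1}$ is negative, so its ends are not adjacent. The arcs $v_0\to v_1$ and $v_{m-1}\to v_m$ are both $\la$-arcs or both $\mu$-arcs. By Lemma \ref{exchange} (2), there is an arc $v_{m-1}\to v_1$. This gives a negative cycle with fewer vertices, which is impossible.

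Let $N_\la$ and $N_\mu$ be the two matchings in $\Gamma$. Suppose that there is another perfect matching $N'_\la$ by $\la$-arcs. In the multigraph $N_\la+N'_\la+2N_\mu$, every vertex has indegree and outdegree $2$. An arc of $N'_\la\setminus N_\la$ closes, with a part of $\Gamma$, a cycle with fewer vertices than $\Gamma$. Extend this cycle to a decomposition of the multigraph into cycles. Each vertex lies on two of them, so at most one passes through all vertices. The others have total length $\ell(\Gamma)$ or $2\ell(\Gamma)$. So one of them is negative, contrary to the choice of $\Gamma$. The argument for $\mu$ is the same. (This step is standard in weighted matroid intersection \cite{Sc}.)

Hence $s_\Gamma$ is a solution of cost $w(s)+\ell(\Gamma)<w(s)$. This contradiction proves the theorem. \qed

\subsection{}
From now on $k=2$. A {\it single move} from a solution $s$ leads to a solution $s-a+b$. A {\it double move} leads to a solution $s-a_1-a_2+b_1+b_2$, where $a_1,a_2$ are removable corners in one grid, $b_1,b_2$ are addable corners in the other, and
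\begin{equation}\label{double}
X_{a_ib_j}\ne0\iff i=j,\qquad Y_{a_ib_j}\ne0\iff i\ne j.
\end{equation}

\begin{prop}\label{moves}
Any two solutions $s$ and $\tilde s$ are joined by a sequence of single and double moves which change only boxes in their symmetric difference.
\end{prop}
\pf Suppose that $s\ne\tilde s$, and apply Lemma \ref{circulation} to $(z,\cz)=(\tilde s,\tilde s')$. The support of $\rho$ is not empty. Its removable corners lie outside $\tilde s$ and its addable corners lie in $\tilde s$, so it has no adjacent pair. Let
\[
\Gamma:\ a_1\to b_1\to a_2\to\cdots\to b_p\to a_1
\]
be a cycle on this support with the fewest vertices. It has no chords, so $s_\Gamma$ is a solution by Lemma \ref{cycle}, and it is closer to $\tilde s$. By induction it suffices to show that $\Gamma$ is a double move when $p\ge2$.

Proposition \ref{two} applies to any two $\la$-arcs of $\Gamma$, and to any two $\mu$-arcs. If some arc stays within one grid, then by part (1) all of $\Gamma$ does. By part (2), $a_i+b_i$ and $a_{i+1}+b_i$ are then independent of $i$. So $a_{i+1}-a_i$ is a non-zero constant, which is impossible on a cycle.

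Thus every arc changes the grid, and $a_i+b_i$ and $a_{i+1}+b_i^T$ are independent of $i$. Hence $a_{i+1}=a_i^T+h$ for a fixed $h\in\Z^2$, and $a_{i+2}=a_i+h+h^T$. Periodicity forces $h+h^T=0$. So $p=2$, and \eqref{double} holds because there are no chords. \qed

\subsection{}
It remains to see when a double move can skip a degree.

\begin{prop}\label{gap}
Let $(\alpha^-,\beta^-)$ and $(\alpha^+,\beta^+)$ be solutions, and let $d\notin D(\la,\mu)$ be an integer with $|\alpha^-|<d<|\alpha^+|$. Then $n$ divides both $C(\la)\pm C(\mu)$. Moreover, $\alpha^-$ and $\alpha^+$ differ in a box of content $(C(\la)-C(\mu))/n+1$.
\end{prop}
\pf Join the two solutions as in Proposition \ref{moves}. The sequence contains a double move from a solution $s=(\alpha,\beta)$ of degree $d-1$ to a solution $\hat s$ of degree $d+1$. We use the notation \eqref{double}, so $a_1,a_2$ are removed from $\beta$ and $b_1,b_2$ are added to $\alpha$.

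Let $(\alpha-a,\beta+b)$ be any solution obtained by moving one box from $\alpha$ to $\beta$. We claim that $a$ is adjacent to both $b_1,b_2$, and that $b$ is adjacent to both $a_1,a_2$.

\textsc{Case 1}. Suppose that $a$ is adjacent to one of the $b_i$, say $b_1$. By Lemma \ref{exchange} (2), $X_{a_1b}\ne0$ and $Y_{a_2b}\ne0$. By \eqref{double}, the set $s-a_1-a_2+b+b_2$ has the minors $\pm X_{a_1b}X_{a_2b_2}$ and $\pm Y_{a_2b}Y_{a_1b_2}$. So it is a basis for both $\la$ and $\mu$. If $b$ is adjacent to at most one of $a_1,a_2$, then this set is a diagram, or it becomes one after a swap of two rows or columns. This gives a solution of degree $d$, which is excluded. So $b$ is adjacent to both $a_1$ and $a_2$.

\textsc{Case 2}. Suppose that $b$ is adjacent to one of the $a_i$, say $a_1$. Then $X_{ab_1}\ne0$ and $Y_{ab_2}\ne0$. The same argument, applied to $s-a-a_2+b_1+b_2$, shows that $a$ is adjacent to both $b_1$ and $b_2$.

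These two cases prove the claim if at least one of the four adjacencies holds.

\textsc{Case 3}. Suppose that none holds. Then $\hat s-a+b$ is a diagram of degree $d$, so it is not a solution. We may assume that it is not $\la$-admissible, since the argument for $\mu$ is the same with $b_1$ and $b_2$ interchanged. The vanishing of its minor reads
\[
X_{ab}X_{a_1b_1}X_{a_2b_2}=X_{a_1b}X_{ab_1}X_{a_2b_2}+X_{a_2b}X_{ab_2}X_{a_1b_1}.
\]
The left side is non-zero, so we may assume that $X_{a_1b}X_{ab_1}\ne0$. The exchange $(a_1,b)$ lies in one grid, the exchange $(a_2,b_2)$ does not, and $X_{a_1b_2}=0$. So $X_{a_2b}\ne0$ by Proposition \ref{two} (1). Comparing $(a,b_1)$ with $(a_2,b_2)$ in the same way gives $X_{ab_2}\ne0$.

Now consider the removable corners $b_1,b_2,a$ and the addable corners $a_2,a_1,b$ of $\hat s$, in these orders. The diagrams $\hat s-b_i+b$ and $\hat s-a+a_i$ have the non-zero minors $\pm X_{a_ib}X_{a_jb_j}$ and $\pm X_{ab_i}X_{a_jb_j}$, where $j\ne i$. So they are $\la$-admissible. By \eqref{double}, $\hat s-b_i+a_j$ is $\la$-admissible exactly when $i=j$. Finally, $\hat s-a+b$ is not. This is the configuration excluded by Proposition \ref{three}, and the claim is proved.

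The claim determines $a$ and $b$ uniquely. Take $0\ne v\in\cM(\alpha,\beta)$. Since $\cM$ vanishes in degree $d$, we have $\partial v=0$, $[K_i,\partial]v=0$ and $\partial\partial^*v=nv$. By \eqref{branch}, the pair $(a,b)$ exists and $\partial^*v\in\cM(\alpha-a,\beta+b)$. Therefore
\[
\{[K_1,\partial],\partial^*\}v=n\,c(a)\,v,\qquad \{[K_2,\partial],\partial^*\}v=-n\,c(b)\,v.
\]
Lemma \ref{casimir} gives $n\,c(a)=C(\la)-C(\mu)$ and $n\,c(b)=C(\la)+C(\mu)$. One of $b_1,b_2$ is the right neighbour of $a$. It has content $c(a)+1$, and it lies in the symmetric difference of $\alpha^-$ and $\alpha^+$. \qed\vskip 3mm

\textsc{Proof of Theorem \ref{degrees}}.
We have $|c|\le n$. So the boundary of any partition of size at most $n$ passes through a point $(i,j)$ with $0\le i,j\le n$ and $j-i=c$. This gives the necessity in (1), and the necessity in (2) is clear.

Conversely, suppose that one of the polytopes in question has a point of degree $d$, but $d\notin D(\la,\mu)$. By Theorem \ref{integrality}, it contains solutions $(\alpha^\pm,\beta^\pm)$ with $|\alpha^-|<d<|\alpha^+|$. In (2), this contradicts the first assertion of Proposition \ref{gap}. In (1), the boxes of content $c$ in either $\alpha^\pm$ are exactly those in the first $i$ rows, which contradicts the second assertion. \qed

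\end{document}
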